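\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\widetilde{H}}

\title{Non-ridge-chordal complexes and Simon's conjecture in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Bolognini found non-ridge-chordal $2$-complexes whose clique complex has a $4$-decomposable Alexander dual. The shellings of these duals extend to the full skeleton of the simplex. We construct examples, in every dimension $d\ge2$, whose shellings cannot be extended by a single facet. Thus Simon's conjecture, recently disproved in codimension $12$, fails in every codimension at least $3$. For $n\ge2472$ this determines which skeleta of the simplex on $n$ vertices are extendably shellable. We also lower ``$4$-decomposable'' to ``$2$-decomposable'', which is optimal for $2$-complexes, and we show that the Leray number does not bound the collapsibility number.
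\end{abstract}

\maketitle

\section{Introduction}

A shelling assembles a pure simplicial complex facet by facet, so that each new facet meets the previous ones in a pure complex of codimension one. The complex is \emph{extendably shellable} if this process can never get stuck. Simon \cite{Si} conjectured in 1994 that the $t$-skeleton of the simplex on $n$ vertices always has this property. Let us call $c=n-t-1$ the \emph{codimension} of this skeleton. The conjecture is true for $t\le2$ by Bj\"orner--Eriksson \cite{BE}, and for $c\le2$ by Bigdeli--Yazdan Pour--Zaare-Nahandi \cite{BYZ2} and Dochtermann \cite{Do}.

The case $c=2$ rests on chordal graphs, and this suggested an approach to higher codimension. Let $\Delta$ be a pure $d$-complex. A set of vertices is a \emph{clique} if all its $(d+1)$-subsets are facets of $\Delta$. The cliques form the \emph{clique complex} $\Cl(\Delta)$. A $(d-1)$-face is a \emph{ridge}. If the vertices of the star of a ridge form a clique, we may discard the facets containing that ridge, and $\Delta$ is \emph{ridge-chordal} if a sequence of such moves discards all facets \cite{BYZ1}. The Alexander dual of $\Cl(\Delta)$ consists of the complements of the non-cliques, and it lies in the skeleton of codimension $d+1$. The following statement would have implied Simon's conjecture.

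\begin{conjecture}[\cite{BF,Do,Ni}]\label{conj}
A pure complex is ridge-chordal whenever its clique complex has a shellable Alexander dual.
\end{conjecture}

This is true when the dual is vertex-decomposable, that is, $0$-decomposable \cite{BF,Ni}. Three negative results are known.
\begin{enumerate}
\item Benedetti and Bolognini \cite{BB} disproved Conjecture \ref{conj} with constructible $2$-complexes whose duals are $4$-decomposable. These duals have codimension $3$, but their shellings extend to the whole skeleton.
\item Bolognini and Sentinelli \cite{BS} disproved Simon's conjecture for all $t\ge3$ in codimension $12$. They also obtained a shellable $11$-dimensional counterexample to Conjecture \ref{conj}, which answers a question in \cite{BB}.
\item Oh \cite{Oh} gave $1$-decomposable counterexamples to Simon's conjecture for all $t\ge3$, in codimension $7t-9$.
\end{enumerate}

In this note we show that both conjectures fail together as soon as $d=2$.

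\begin{maintheorem}\label{A}
For every $d\ge2$ there are infinitely many vertex-decomposable $d$-complexes $\Delta$ that are not ridge-chordal and have the following property. The Alexander dual of $\Cl(\Delta)$ is a shellable proper subcomplex of the skeleton of codimension $d+1$, and no further facet of that skeleton can be added to it by a shelling step.
\end{maintheorem}

So Simon's conjecture holds in a given codimension $c$ if and only if $c\le2$. Together with a variant of the construction in \cite{BS}, our examples settle all but finitely many of its instances.

\begin{maintheorem}\label{B}
Let $n\ge2472$. The $t$-skeleton of the simplex on $n$ vertices is extendably shellable if and only if $t\le2$ or $t\ge n-3$.
\end{maintheorem}

A second construction gives the best possible decomposability in the theorem of \cite{BB}.

\begin{maintheorem}\label{C}
For every $d\ge2$ there are infinitely many vertex-decomposable $d$-complexes $\Delta$ that are not ridge-chordal, such that the Alexander dual of $\Cl(\Delta)$ is $2$-decomposable, and even $1$-decomposable if $d\ge4$. If $d=2$ and the dual of $\Cl(\Delta)$ is $1$-decomposable, then $\Delta$ is ridge-chordal.
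\end{maintheorem}

Theorem \ref{C} is therefore optimal for all $d\ne3$. Its part about $d\ge4$ is a quick consequence of a complex found in \cite{BS}.

Finally, Matou\v sek and Tancer \cite{MT} found $2r$-Leray complexes that are not $(3r-1)$-collapsible, and asked whether the collapsibility number is bounded by any function of the Leray number. The complexes behind Theorem \ref{A} show that it is not.

\begin{maintheorem}\label{D}
For every $r$ there is a $2$-Leray complex that is not $r$-collapsible.
\end{maintheorem}

\section{Construction of the counterexamples}

Our complexes live on a finite ground set $V$, whose elements need not all be vertices. We allow the void complex, which has no faces. We write $2^S$ for the simplex on $S$, $K[U]$ for an induced subcomplex, $K-u$ for $K[V\setminus\{u\}]$, $*$ for the join, and $S^0$ for two isolated points.

A face $\tau$ of $K$ is \emph{exposed} if it lies in exactly one facet, possibly $\tau$ itself. Equivalently, the union of the faces containing $\tau$ is a face. \emph{Collapsing at} an exposed face means deleting all faces that contain it. Following Wegner \cite{We}, $K$ is \emph{$r$-collapsible} if collapses at faces with at most $r$ vertices reduce it to the void complex, and \emph{$r$-Leray} if $\HH_i(K[U];\mathbb Z)=0$ for all $U$ and all $i\ge r$. We shall say that $K$ is
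\begin{itemize}
\item \emph{$c$-reachable}, if collapses at faces with at most $c$ vertices reduce $2^V$ to $K$;
\item \emph{$c$-blocked}, if it is non-void, $c$-reachable, and has no exposed face with at most $c$ vertices.
\end{itemize}

Suppose that all minimal non-faces of $K$ have at most $c$ elements. This holds when $K$ is $c$-reachable, since every non-face contains a face at which we collapsed. Let $K^+$ be $K$ together with all sets of fewer than $c$ elements, and let $A_c(K)$ be the Alexander dual of $K^+$. The facets of $A_c(K)$ are the complements of the $c$-element non-faces of $K$. The first lemma is essentially the correspondence used in \cite{BYZ2,Do}.

\begin{lemma}\label{dictionary}
Let $K$ be a complex whose minimal non-faces have at most $c$ elements.
\begin{enumerate}
\item[(a)] Let $N\in K$ with $|N|=c$. Adding $V\setminus N$ to $A_c(K)$ is a shelling step if and only if $N$ is exposed in $K$.
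\item[(b)] If $K$ is $c$-reachable, then $A_c(K)$ is shellable.
\item[(c)] If $A_c(K)$ is shellable, then $K^+$ is $c$-reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces created by adding $V\setminus N$ are the complements of the faces of $K$ containing $N$. They have a unique minimal element exactly when $N$ is exposed. This proves (a). It also shows that shellings of $A_c(K)$ correspond to sequences of collapses at $c$-element faces leading from $2^V$ to $K^+$, which gives (c).

For (b), consider a collapse at $\tau$, with $|\tau|\le c$ and unique facet $F$. Order $F\setminus\tau$ linearly, and list its subsets $M$ of size $c-|\tau|$ lexicographically. The deleted faces with at least $c$ elements are partitioned into the intervals
\[
[\,\tau\cup M,\ \tau\cup M\cup\{x\in F\setminus\tau: x>y \text{ for all } y\in M\}\,].
\]
Once the earlier intervals are deleted, the interval of $M$ consists of all remaining faces that contain $\tau\cup M$. So the collapse at $\tau$ induces a sequence of collapses at $c$-element faces on the complexes $K^+$, and hence a sequence of shelling steps.
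\end{proof}

\begin{lemma}\label{leray}
Collapsing at a face with at most $c$ vertices preserves the $(c-1)$-Leray property. In particular, $c$-reachable complexes are $(c-1)$-Leray.
\end{lemma}

\begin{proof}
If the face is empty, the result is void. Otherwise each induced subcomplex keeps its homotopy type or loses one maximal face of dimension at most $c-1$. Neither change creates homology in degree $c-1$ or higher.
\end{proof}

Call a complex \emph{chordal} if it is the clique complex of a chordal graph. It is classical that chordal complexes are exactly the $1$-Leray complexes, and exactly those that can be dismantled by repeatedly deleting an exposed vertex \cite{Di,We}. The next lemma is the analogue for reachability of a bound of Tancer for collapsibility \cite[Proposition 1.2]{Ta}.

\begin{lemma}\label{vertex}
Let $u\in V$. If $K-u$ is $c$-reachable and $\link_K(u)$ is $(c-1)$-reachable, both on $V\setminus\{u\}$, then $K$ is $c$-reachable. Consequently, $K$ is $3$-reachable if $V$ can be ordered so that every element has a chordal link in the subcomplex induced on that element and the later ones.
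\end{lemma}

\begin{proof}
Add $u$ to each face in a sequence of collapses leading to $\link_K(u)$. The resulting collapses reduce $2^V$ to $2^{V\setminus\{u\}}\cup(u*\link_K(u))$. Now perform the collapses leading to $K-u$. They take place at non-faces of $K-u$, which are not in $\link_K(u)$, so these faces are still exposed.

A simplex on a subset of the ground set is $1$-reachable, and so is the void complex. By induction, chordal complexes are $2$-reachable. A second induction gives the last claim.
\end{proof}

Our starting point is an $8$-vertex triangulation $D$ of the dunce hat (cf.~\cite{BL}), with the $17$ facets
\[
\begin{gathered}
124,\ 127,\ 128,\ 134,\ 135,\ 136,\ 156,\ 178,\ 235,\\
237,\ 238,\ 245,\ 348,\ 367,\ 456,\ 468,\ 678.
\end{gathered}
\]

\begin{lemma}\label{dunce}
The complex $D$ is $3$-reachable and has no exposed face with at most $2$ vertices.
\end{lemma}

\begin{proof}
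Every edge of $D$ lies in at least two triangles, which gives the second claim. Let $D'$ be $D$ with the tetrahedra $1278$ and $1356$ added, together with their missing faces $278$ and $356$. Order the vertices as $1,4,5,6,3,2,7,8$. The first five links considered in Lemma \ref{vertex} are
\[
\langle278,24,34,356\rangle,\quad\langle25,56,68,38\rangle,\quad\langle23,36\rangle,\quad\langle37,78\rangle,\quad\langle27,28\rangle,
\]
and the last three are simplices. All are chordal, so $D'$ is $3$-reachable. Collapsing $D'$ at $278$ and at $356$ gives $D$.
\end{proof}

The following amalgamation is the main step. It increases the size of the smallest exposed face without affecting reachability. It is similar in spirit to Tutte's construction of triangle-free graphs of large chromatic number \cite{De}.

\begin{proposition}\label{amalgam}
Let $r\ge1$. Let $L$ be a non-void $3$-reachable complex with $p$ vertices, $m$ facets, and no exposed face with fewer than $r$ vertices. Let $q\ge m$ be a prime. Then there is a $3$-reachable complex $K$ with $p(q^2+q+1)$ vertices and no exposed face with at most $r$ vertices.
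\end{proposition}

\begin{proof}
Take a projective plane of order $q$. Its incidence graph is regular and bipartite, so it has a perfect matching. Hence we can index the lines by the points in such a way that $i\in\ell_i$ for every point $i$.

For each point $i$ take a copy $L_i$ of $L$, on pairwise disjoint vertex sets $U_i$. Assign the $m$ facets of $L_i$ to $m$ distinct points of $\ell_i\setminus\{i\}$. Let $C_j$ be the union of all facets assigned to the point $j$, and put $P_j=U_j\cup C_j$. The sets $U_j$ and $C_j$ are disjoint, and we have:
\begin{enumerate}
\item[(i)] if $j\ne i$, then $P_j\cap U_i$ is a face of $L_i$;
\item[(ii)] if $P_j$ meets $U_i$, then $j\in\ell_i$.
\end{enumerate}
Define
\[
K'=\bigcup_j2^{P_j}\qquad\text{and}\qquad K=\bigcup_j\,L_j*2^{C_j}.
\]

\emph{The complex $K'$ is $3$-reachable.} Let $u\in U_i$. Its link in $K'$ is the union of the simplices $P_j\setminus\{u\}$ with $u\in P_j$. Suppose that a vertex $w\in U_h$ lies in two of them, say with indices $j\ne j'$. By (ii), both $\ell_i$ and $\ell_h$ pass through $j$ and $j'$. So $h=i$ and $w\in P_i$. Therefore every vertex of the link outside $P_i$ is exposed, and deleting these vertices leaves the simplex $P_i\setminus\{u\}$. So the link is chordal, and so are its induced subcomplexes. Lemma \ref{vertex} applies with any order.

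\emph{The complex $K$ is $3$-reachable.} For each $j$ in turn, perform in $K'$ the collapses that reduce $2^{U_j}$ to $L_j$. They take place at non-faces of $L_j$. By (i), such a set lies in no $P_i$ with $i\ne j$. So these collapses are legal, and their only effect is to replace $2^{P_j}=2^{U_j}*2^{C_j}$ by $L_j*2^{C_j}$. At the end we obtain $K$.

\emph{No face $\tau\in K$ with $|\tau|\le r$ is exposed.} Say $\tau\in L_j*2^{C_j}$. Suppose first that $|\tau\cap U_j|<r$. Then $\tau\cap U_j$ lies in two distinct facets $G,G'$ of $L_j$, so $\tau$ lies in the faces $G\cup C_j$ and $G'\cup C_j$. Their union is not a face, because $K[U_j]=L_j$ by (i). Hence $\tau$ is not exposed.

Otherwise $\tau\subseteq U_j$. Then $\tau$ lies in a facet of $L_j$, which was assigned to some point $h\ne j$. So $\tau\subseteq C_h$. Thus $\tau\in L_h*2^{C_h}$ and $|\tau\cap U_h|=0<r$, and we are back in the first case.
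\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Start from $D$ and apply Proposition \ref{amalgam} repeatedly. For every $r$ we obtain a non-void $3$-reachable complex with no exposed face with at most $r$ vertices. It is not $r$-collapsible, and it is $2$-Leray by Lemma \ref{leray}.
\end{proof}

To cover small $t$ we use the following complex, from \cite[Section 4]{BS}.
\begin{quote}
\emph{There is a shellable contractible $2$-complex $\Gamma$ on $8$ vertices, with complete $1$-skeleton, in which any four vertices span at most two triangles.}
\end{quote}
Since $\Gamma$ is contractible, in a shelling of $\Gamma$ the minimal new face of each facet has at most two vertices. Part (b) of the next proposition inflates the vertices of $\Gamma$ as in \cite{BS,Oh}, but allows classes of different sizes.

\begin{proposition}\label{range}
There is a $c$-blocked complex on $n$ vertices in each of the following cases:
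\begin{enumerate}
\item[(a)] $c\ge3$ and $n\ge2450+2c$;
\item[(b)] $c\ge12$ and $n\ge c+4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K$ be $c$-blocked. A face of a join is exposed exactly when both of its parts are. So $K*2^S$ is $c$-blocked for every $S$: it is reached by the same collapses as $K$. Similarly, $K*S^0$ has no exposed face with at most $c+1$ vertices. It is $(c+1)$-reachable by Lemma \ref{vertex}, applied to a vertex of $S^0$, whose link is $K$ and whose deletion is a cone over $K$. So $K*S^0$ is $(c+1)$-blocked.

(a) Apply Proposition \ref{amalgam} to $D$ with $r=3$ and $q=17$. We get a $3$-blocked complex on $8\cdot307=2456$ vertices. Now take joins with $c-3$ copies of $S^0$ and with a simplex.

(b) By taking joins with a simplex, we may assume $n=c+4\ge16$. Partition an $n$-set $V$ into linearly ordered classes $X_1,\dots,X_8$ of size at least $2$. The \emph{support} of a subset of $V$ is the set of indices of the classes that it meets. Let $E$ be the complex of all sets whose support is in $\Gamma$. We claim that the Alexander dual $K$ of $E$ is $(n-4)$-blocked.

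Let $T_1,T_2,\dots$ be a shelling of $\Gamma$, with minimal new faces $R_1,R_2,\dots$. Let $\rho$ consist of one element $\rho_i\in X_i$ for each $i\in R_j$, and put
\[
F_{j,\rho}=\bigcup_{i\in R_j}\{x\in X_i:x\le\rho_i\}\ \cup\bigcup_{i\in T_j\setminus R_j}X_i.
\]
The intervals $[\rho,F_{j,\rho}]$ partition $E$. If we order them by $j$ and then lexicographically by $\rho$, every initial union is a complex. Passing to complements, we see that $K$ is obtained from $2^V$ by collapses at the sets $V\setminus F_{j,\rho}$. Since $|F_{j,\rho}|\ge6-|R_j|\ge4$, the complex $K$ is $(n-4)$-reachable.

It remains to show that every non-face $G$ of $E$ with $|G|\ge4$ contains two minimal non-faces. Every triple whose support is a missing triangle of $\Gamma$ is a minimal non-face. If the support of $G$ has three elements, then $G$ meets some class twice and contains two such triples. If the support has at least four elements, then it contains two missing triangles of $\Gamma$, and again $G$ contains two such triples.
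\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
The ``if'' part is known \cite{BE,BYZ2,Do}. Suppose $3\le t\le n-4$, so that $c=n-t-1$ satisfies $3\le c\le n-4$. Proposition \ref{range} gives a $c$-blocked complex $K$ on $n$ vertices, by (a) if $c\le11$ and by (b) otherwise. The facets of $K$ have more than $c$ vertices, so $A_c(K)$ is a proper subcomplex of the $t$-skeleton. By Lemma \ref{dictionary}, it is shellable and no facet can be added to it by a shelling step.
\end{proof}

A \emph{$d$-core} of $K$ is a non-void subcomplex $K_0$ such that, for every $\tau\in K_0$ with $|\tau|\le d$, the union of the faces of $K_0$ containing $\tau$ is not a face of $K$. All facets of a $d$-core have more than $d$ vertices.

\begin{lemma}\label{core}
Let $K$ be a complex with a $d$-core, whose minimal non-faces have at most $d+1$ elements. Let $|S|\ge d+1$ and let $\Delta$ be the $d$-skeleton of $K*2^S$. Then $\Delta$ is pure, vertex-decomposable and not ridge-chordal, and the Alexander dual of $\Cl(\Delta)$ is $A_{d+1}(K*2^S)$.
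\end{lemma}

\begin{proof}
Purity is clear. The deletion and the link in $\Delta$ of a vertex $v$ of $K$ are the $d$-skeleton of $(K-v)*2^S$ and the $(d-1)$-skeleton of $\link_K(v)*2^S$. So vertex-decomposability follows, for arbitrary non-void $K$, by induction from the case of a skeleton of a simplex (see also \cite[Section 2]{Oh}). The assumption on non-faces gives $\Cl(\Delta)=(K*2^S)^+$, with $c=d+1$.

Suppose that $\Delta$ is ridge-chordal. Consider the first move that discards a $d$-face of the core $K_0$, and let $\tau\in K_0$ be its ridge. At that moment, the vertex set of the star of $\tau$ contains the union of the faces of $K_0$ containing $\tau$. This union contains a $(d+1)$-element non-face of $K$. So the vertices of the star do not form a clique, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $K$ be a $(d+1)$-blocked complex from Proposition \ref{range}. It is a $d$-core of itself. For any $S$ with $|S|\ge d+1$, take $\Delta$ as in Lemma \ref{core}. Since $K*2^S$ is again $(d+1)$-blocked, Lemma \ref{dictionary} gives the claims about the dual of $\Cl(\Delta)$.
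\end{proof}

\begin{remark}
Let $I$ be the ideal generated by the $3$-element non-faces of a $3$-blocked complex. Then $I$ has linear quotients. For any squarefree cubic monomial $x\notin I$, the ideal $I:x$ has a minimal generator of degree at least $2$, because the support of $x$ is not exposed. The long exact Tor sequence then shows that $I+(x)$ has a non-linear first syzygy. So no squarefree cubic can be added to $I$ even if we only ask to keep a linear resolution.
\end{remark}

\section{Decomposability of the counterexamples}

A non-empty face $\sigma$ of a pure complex $A$ is \emph{shedding} if $\del_A(\sigma)=\{\tau\in A:\sigma\not\subseteq\tau\}$ is pure of the same dimension as $A$. The complex is \emph{$k$-decomposable} if it is a simplex, or if it has a shedding face with at most $k+1$ vertices whose link and deletion are $k$-decomposable. Such complexes are shellable, and joining with a simplex does not affect the property \cite{PB}. Skeleta of pure $k$-decomposable complexes are $k$-decomposable \cite[Section 2.2]{Oh}.

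We describe $A$ by the family $\NN$ of the complements of its facets, and we call $\NN$ $k$-decomposable if $A$ is. A face $\sigma$ is shedding exactly when
\begin{equation}\label{shed}
\begin{gathered}
\text{for every $N\in\NN$ disjoint from $\sigma$ and every $v\in\sigma$,}\\
\text{there is $w\in N$ with $(N\setminus\{w\})\cup\{v\}\in\NN$.}
\end{gathered}
\end{equation}
The link then corresponds to the members of $\NN$ that avoid $\sigma$, and the deletion to those that meet $\sigma$.

Call $\NN$ \emph{monotone} if the ground set is partitioned into chains, all members meet any given chain in the same number of elements, and $\NN$ is closed under replacing an element by a smaller, unused element of its chain. Monotone families are $0$-decomposable. Indeed, take a chain on which the members differ, and its least element not common to all members. This element satisfies \eqref{shed}, and both resulting families are monotone.

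\begin{proposition}\label{two}
There is a complex $K$ on $12$ vertices, with minimal non-faces of size at most $3$, such that $K$ has a $2$-core and $A_3(K)$ is $2$-decomposable.
\end{proposition}

\begin{proof}
Let $Y_i=\{i,a_i,b_i\}$ for $i=1,2,3$. Let $\sigma=\{1,2,3\}$, and let $W$ be the set of the six other elements. Let $\NN$ consist of
\begin{itemize}
\item the transversals of $Y_1,Y_2,Y_3$ that meet $\sigma$, and
\item the triples $\{i,a_i,x\}$ with $x\in W\setminus Y_i$.
\end{itemize}
Throughout the proof, $\{i,j,l\}=\{1,2,3\}$.

\emph{The family $\NN$ is $2$-decomposable.} We shed $Y_1$, $Y_2$ and $Y_3$ in turn. At each step, the members avoiding $Y_l$ are
\[
\{i,a_i,a_j\},\quad\{i,a_i,b_j\},\quad\{j,a_j,a_i\},\quad\{j,a_j,b_i\}.
\]
Condition \eqref{shed} holds, because replacing $a_i$ in $\{i,a_i,x\}$ by any element of $Y_l$ gives a transversal that meets $\sigma$. These four triples form a $0$-decomposable family: the vertex $a_i$ satisfies \eqref{shed}, a single triple avoids it, and the other three are monotone for the chains $i<j$, $a_j<b_j$ and $\{a_i\}$. After the three steps only the transversals meeting $\sigma$ are left. They are monotone for the chains $i<a_i<b_i$.

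Let $B$ be the complex with minimal non-faces $\NN$. It contains $2^W$. As in \cite{BB}, we now glue two copies together. Let $K=B\cup B'$, where $B'$ is a copy of $B$ on $\sigma'\cup W$ and $\sigma'$ is a disjoint copy of $\sigma$. The $3$-element non-faces of $K$ are the members of $\NN$, those of its copy $\NN'$, and all triples meeting both $\sigma$ and $\sigma'$.

\emph{The complex $A_3(K)$ is $2$-decomposable.} The set $\sigma$ satisfies \eqref{shed}. Indeed, the members avoiding it form $\NN'$, and in each of them we can keep a vertex of $\sigma'$ and replace another vertex. In the family of members meeting $\sigma$, we shed the three vertices $z\in\sigma'$ one at a time. Condition \eqref{shed} holds, since we can keep a vertex of $\sigma$ and replace another vertex by $z$. The members containing $z$ consist of $z$ and an arbitrary remaining pair that meets $\sigma$, so they form a monotone family. At the end, $\NN$ is left.

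\emph{The complex $K$ has a $2$-core.} Let $K_0$ be generated by the faces of $K$ that meet $\sigma\cup\sigma'$. It suffices to check the edges of $K_0$. An edge of $K_0$ inside $W$ lies in a face meeting $\sigma$ and, by symmetry, in one meeting $\sigma'$. The union of these two faces is not a face. The edges meeting $\sigma$ are listed below, and those meeting $\sigma'$ are symmetric.
\[
\begin{array}{c|c|c}
\text{edge}&\text{two faces containing it}&\text{non-face in their union}\\\hline
\{i,j\}&\{i,j,a_i\},\ \{i,j,a_j\}&\{i,a_i,a_j\}\\
\{i,a_i\},\ \{i,b_i\}&\{i,j,a_i,b_i\},\ \{i,l,a_i,b_i\}&\{1,2,3\}\\
\{i,a_j\},\ \{i,b_j\}&\{i,j,a_j,b_j\},\ \{i,b_i,a_j,b_j\}&\{j,a_j,b_i\}
\end{array}
\]
This completes the proof.
\end{proof}

\begin{lemma}\label{suspension}
Let $K$ be a complex with a $(c-1)$-core, whose minimal non-faces have at most $c$ elements, and suppose that $A_c(K)$ is $k$-decomposable. Then $K*S^0$ has a $c$-core and $A_{c+1}(K*S^0)$ is $k$-decomposable.
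\end{lemma}

\begin{proof}
If $K_0$ is a $(c-1)$-core of $K$, then $K_0*S^0$ is a $c$-core of $K*S^0$. Let $a,b$ be the vertices of $S^0$. The $(c+1)$-element non-faces of $K*S^0$ fall into four families:
\begin{itemize}
\item all $(c+1)$-sets containing $a$ and $b$;
\item the sets $N\cup\{a\}$, where $N$ is a $c$-element non-face of $K$;
\item the sets $N\cup\{b\}$, for the same $N$;
\item the $(c+1)$-element non-faces of $K$.
\end{itemize}
The first family is monotone, the next two correspond to $A_c(K)$, and the last corresponds to a skeleton of $A_c(K)$. So all four are $k$-decomposable. Every set in the last family contains a $c$-element non-face. It follows that \eqref{shed} holds for $a$, and then for $b$ in both resulting families.
\end{proof}

For the lower bound we use two standard facts on chordal graphs \cite{BP,Di}. First, if a clique is not the whole vertex set, then there is a simplicial vertex outside it. Second, the maximal cliques can be arranged in a \emph{clique tree}, in which those containing any given vertex form a subtree.

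\begin{lemma}\label{edge}
Let $B$ be a $2$-Leray complex whose ground set is the disjoint union of two faces $\sigma$ and $W$, with $|\sigma|\le2$. If some edge of $B$ joins $\sigma$ to $W$, then some such edge is exposed.
\end{lemma}

\begin{proof}
By attaching a pendant edge if necessary, we may assume $\sigma=\{u,v\}$. Put
\[
P=\link_B(u)[W],\qquad Q=\link_B(v)[W],\qquad R=\link_B(\sigma)\subseteq P\cap Q.
\]
Let $\emptyset\ne U\subseteq W$. The complex $B[U\cup\{u\}]$ is homotopy equivalent to the suspension of $P[U]$. So $P$ is $1$-Leray, and likewise $Q$. In the chain complex of the pair $(B[U\cup\sigma],2^U)$, the faces not containing $\sigma$ span a subcomplex. The corresponding long exact sequence contains
\[
\HH_{i+2}(B[U\cup\sigma])\longrightarrow\HH_i(R[U])\longrightarrow\HH_i(P[U])\oplus\HH_i(Q[U]),
\]
where the second map is induced, up to signs, by the inclusions. Hence this map is injective for all $i\ge0$.

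Rename the vertices of $Q$ outside $R$ so that none of them is a vertex of $P$. Then $P\cap Q=R$, because a minimal face $\tau\in(P\cap Q)\setminus R$ would have at least two vertices and would violate injectivity for $U=\tau$. Let $T=P\cup Q$. Every induced subcomplex of $T$ has the form $P'\cup Q'$, where $P'\subseteq P[U]$ and $Q'\subseteq Q[U]$ are induced and $P'\cap Q'=R[U]$, for some $U$. The injectivity above persists for $P'$ and $Q'$. By Mayer--Vietoris, $T$ is $1$-Leray. So $P$, $Q$ and $T$ are chordal.

Choose an inclusion-minimal non-empty set $Z$ of vertices of $T$ whose set $S$ of outside neighbors is a face of $R$. Such sets exist, since the whole vertex set has $S=\emptyset$. We claim that $T[Z\cup S]$ is contained in $P$ or in $Q$.

If not, a clique tree of $T[Z\cup S]$ has adjacent facets $F\in P$ and $F'\in Q$. Then $S'=F\cap F'$ is in $R$. Cut the tree between $F$ and $F'$. One side has a facet containing $S$. Let $Z'$ be the set of vertices on the other side that are not in $S'$. Then $\emptyset\ne Z'\subseteq Z$, and the outside neighbors of $Z'$ lie in $S'$. By minimality $Z'=Z$, and so $S\subseteq S'$. But then one of $F,F'$ is contained in $S'$, which is absurd. This proves the claim.

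By symmetry, assume $T[Z\cup S]\subseteq P$. If $Z$ contains a vertex of $Q$, then $Q[Z\cup S]$ has a simplicial vertex $x\in Z$. All neighbors of $x$ are in $Z\cup S$, so $x$ lies in a unique facet $G$ of $Q$, and $G\in P\cap Q=R$. Then $G\cup\sigma$ is the only facet of $B$ containing $\{v,x\}$.

If $Z$ contains no vertex of $Q$, take a simplicial vertex $x\in Z$ of $P[Z\cup S]$. It lies in a unique facet $G$ of $P$, and it is not a vertex of $R$. Then $G\cup\{u\}$ is the only facet of $B$ containing $\{u,x\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
For $2$-decomposability, start from the complex of Proposition \ref{two}, with $c=3$. For $1$-decomposability, start from the Alexander dual $\Gamma^\vee$ of $\Gamma$, with $c=5$. Here $A_5(\Gamma^\vee)=\Gamma$ is $1$-decomposable, as we can shed the minimal new faces of a shelling in reverse order. Every set of at least four vertices contains two missing triangles of $\Gamma$, so $\Gamma^\vee$ is a $4$-core of itself.

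In either case, apply Lemma \ref{suspension} until $c=d+1$, and call the result $K$. A $d$-core of $K$ is also a $d$-core of $K^+$. Apply Lemma \ref{core} to $K^+$, with any sufficiently large $S$. The dual of the resulting $\Cl(\Delta)$ is $A_{d+1}(K^+*2^S)=A_{d+1}(K)*2^S$, which has the required decomposability.

Now let $d=2$. We prove the following by induction on $|V|$: if all minimal non-faces of $K$ are triples, and $A=A_3(K)$ is $1$-decomposable or void, then collapses at edges reduce $K$ to its vertices. This suffices. Indeed, for $K=\Cl(\Delta)$, each such collapse either removes no triangle or is a move allowed in the definition of ridge-chordality.

If $A$ has at least two facets, let $\sigma$ be a shedding face as in the definition of $1$-decomposability. Otherwise let $\sigma$ consist of one vertex lying in all minimal non-faces of $K$. Put $W=V\setminus\sigma$ and $B=K\cup2^W$. In the first case, $B$ and $K[W]$ are the Alexander duals of $\del_A(\sigma)$ and $\link_A(\sigma)$. In the second case, $B=K$ and $K[W]=2^W$. In both cases the induction hypothesis applies to $K[W]$, and $B$ is $2$-Leray by Lemmas \ref{dictionary}(c) and \ref{leray}.

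By Lemmas \ref{edge} and \ref{leray}, we can collapse $B$ at edges joining $\sigma$ to $W$ until none is left. The same collapses are legal in $K$, since $K$ and $B$ have the same faces meeting $\sigma$. If $\sigma$ is an edge, it is now a facet and we remove it. What remains is $K[W]$ with some isolated vertices, and we conclude by induction.
\end{proof}

\section{Open problems}

Proposition \ref{range} leaves finitely many instances of Simon's conjecture undecided, namely those with $t\ge3$, $3\le c\le11$ and $n<2450+2c$. We have no reason to think that the constant $2450$ is close to optimal.

\begin{question}
What is the least $n$ for which the $(n-4)$-skeleton of the simplex on $n$ vertices is not extendably shellable?
\end{question}

Theorem \ref{C} determines the least $k$ for which Conjecture \ref{conj} has a $d$-dimensional counterexample with $k$-decomposable dual, except when $d=3$. In that case it is $1$ or $2$.

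\begin{question}
Is a pure $3$-complex ridge-chordal whenever its clique complex has a $1$-decomposable Alexander dual?
\end{question}

\end{document}
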